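\documentclass[12pt]{article}

\usepackage[a4paper, total={6.4in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{S}}
\newcommand{\M}{{\mathcal{M}_{g,1}^{\N}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LO}{\mathcal{O}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ewt}{ewt}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{addlem}[thm]{Additivity Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{On the local equations of Weierstrass strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
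\maketitle

\vspace{-36pt}
\begin{abstract}
\noindent
We give a short elementary proof of the lower bound of Contiero, Fontes, Stevens
and Vargas for the dimension of the moduli space of smooth pointed curves with
given Weierstrass semigroup. It uses neither Pinkham's equivariant deformation
theory nor the Deligne--Greuel formula. The moduli space is cut out locally by
coefficients of Laurent series, and multiplying two of these series shows that
enough of the equations are redundant. The argument works in every characteristic.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Keywords and Phrases:} Weierstrass Points, Moduli of Curves, Numerical Semigroups.}
\footnotetext{{\bf 2020 MSC:} 14H55, 14H10.}}

\section{Introduction}

Let $P$ be a point on a smooth projective curve $\C$ of genus $g>1$ over an
algebraically closed field $\k$. The pole orders at $P$ of the nonzero regular
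functions on $\C\setminus P$ form the Weierstrass semigroup of $(\C,P)$. By
Riemann--Roch it misses exactly $g$ positive integers, its gaps, and all of them are
smaller than $2g$. The pointed curves whose semigroup is a given numerical semigroup
$\N$ of genus $g$ form a locally closed, possibly empty, subspace $\M$ of
$\mathcal{M}_{g,1}$.

We are concerned with the dimension of an irreducible component $\mathrm{X}$ of $\M$.
In characteristic zero one knows that
\begin{equation}\label{known}
\underbrace{3g-2-\ewt(\N)}_{\text{Pflueger}}\leq
\underbrace{2g-2+\lambda(\N)-\dim\mathrm{T}^{1,+}}_{\text{Contiero--Fontes--Stevens--Vargas}}
\leq\dim\mathrm{X}\leq
\underbrace{2g-2+\lambda(\N)}_{\text{Rim--Vitulli}},
\end{equation}
see \cite{N16}, \cite{CFSV} and \cite{RV77}. Here the effective weight $\ewt(\N)$
counts the pairs made of a minimal generator and a larger gap, $\lambda(\N)$ counts
the gaps $\ell$ with $\ell+n\in\N$ for every positive $n\in\N$, and
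$\mathrm{T}^{1,+}$ is the part of positive degree of the first cotangent cohomology
module $\mathrm{T}^1$ of the semigroup algebra $\k[\N]$.

The middle inequality is the main result of \cite{CFSV} (Theorem 2.4 there); the
expression on its left had been proposed in \cite{CFV}. The proof in \cite{CFSV} takes
place in the versal deformation of the monomial curve $\Spec\k[\N]$. It needs
Pinkham's theorem \cite{Pi74}, which realizes $\M$ as a quotient of an open set of the
negative part of the base space. It also needs Deligne's formula \cite{Del73} for the
dimension of a smoothing component, and the evaluation of that formula by Greuel and
Buchweitz \cite{Gr82,Bu80}.

The purpose of this paper is to prove the same inequality without any of these
results, and in arbitrary characteristic (Theorem \ref{main}). We count equations for
$\M$ inside $\mathcal{M}_{g,1}$. Near a point of $\M$, a function with pole order
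$n\in\N$ extends to the neighbouring curves, where it may acquire a polar term of order
$n+\ell$ whenever $n+\ell$ is a gap. The coefficients $c_{n,\ell}$ of these terms are
the equations of $\M$. Multiplication of functions gives
\[
c_{a+b,\ell}\equiv c_{a,\ell}+c_{b,\ell}\qquad\text{if $a+b+\ell$ is a gap},
\]
modulo products of equations and equations with larger $\ell$. These linear relations
leave at most $g-\lambda(\N)+\dim\mathrm{T}^{1,+}$ equations, which is the bound.
Besides Riemann--Roch, base change, Nakayama's lemma and Krull's height theorem, we
only use that pointed curves have $3g-2$ moduli.

Several ingredients come from earlier work. The $c_{n,\ell}$ are the standard
coordinates on a chart of the Sato Grassmannian, pulled back by the Krichever map, so
Lemma \ref{basis} is well known, see \cite{SW85} and \cite[\S1.1]{Po17}. Closure under
multiplication is used in \cite{MP99,Po17} to describe moduli of curves inside that
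Grassmannian, and Schubert cells are used in \cite{LSX} to estimate dimensions of
Weierstrass loci. Counting all the equations gives the classical bound by the weight,
cf.\ \cite{EH87}, and the idea that the generators of $\N$ suffice is Pflueger's
\cite{N16}. Lemma \ref{count} and the equality in Proposition \ref{compare} are a form
of Buchweitz's computation of $\mathrm{T}^1$ \cite[Thm.~2.2.1]{Bu80}. Our contribution
is the congruence above (Lemma \ref{add}), which links the equations directly to
$\mathrm{T}^1$. Whatever we need from these works is proved below.

Section \ref{bound} contains the whole proof. In Section \ref{comp} we recover the
first inequality of \eqref{known} and work out an example.

\section{The lower bound}\label{bound}

Let $\k$ be algebraically closed of any characteristic, and let $\N$ be a numerical
semigroup of genus $g>1$ with minimal generators $n_1,\dots,n_r$. By a point we mean
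a closed point.

Fix $(\C,P)\in\M$. Smooth pointed curves of genus $g$ form a smooth Deligne--Mumford
stack of dimension $3g-2$, the universal curve over the stack $\mathcal{M}_g$ of
\cite{DM69}. An \'etale chart gives a family $\mathcal{X}\to U$ of smooth projective
curves with a section $\sigma$, over an irreducible affine variety $U=\Spec R$ of
dimension $3g-2$, such that $(\C,P)$ is the fibre over a point $u_0$ and the map
$U\to\mathcal{M}_{g,1}$ has finite fibres. We write $(\C_u,P_u)$ for the fibre over $u$.

After shrinking $U$ around $u_0$, the divisor $\sigma$ has an equation $z=0$ in a
neighbourhood of $\sigma$. Put $t=1/z$ and
\[
A_N:=H^0(\mathcal{X},\LO(N\sigma)),\qquad A:=\bigcup_{N\geq0}A_N .
\]
Expansion along $\sigma$ is a homomorphism of $R$-algebras $A\to R((t^{-1}))$. We
denote by $[t^m]f$ the coefficient of $t^m$ in $f$. On a fibre, the pole order of a
function is the largest exponent in its expansion.

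\begin{lem}\label{basis}
After shrinking $U$ around $u_0$, there are functions $x_n\in A$, $n\in\N$, of the form
\begin{equation}\label{xn}
x_n=t^n\Big(1+\sum_{\ell\in\mathbb{Z}}c_{n,\ell}\,t^{\ell}\Big),
\qquad c_{n,\ell}\in R,\qquad c_{n,\ell}=0\ \text{ if }\ n+\ell\in\N,
\end{equation}
such that every $f\in A$ satisfies
\begin{equation}\label{expand}
f=\sum_{n\in\N}\big([t^n]f\big)\,x_n .
\end{equation}
The semigroup of $(\C_u,P_u)$ is $\N$ if and only if $c_{n,\ell}(u)=0$ for all
$n\in\N$ and all $\ell>0$.
\end{lem}

\begin{proof}
For $N\geq 2g-1$ we have $H^1(\C_u,\LO(NP_u))=0$ for all $u$. By cohomology and base
change \cite[III.12.11]{Ha77}, $A_N$ is then a projective $R$-module of rank $N+1-g$
with fibres $H^0(\C_u,\LO(NP_u))$. Hence
\[
\rho_N\colon A_N\longrightarrow\bigoplus_{n\in\N,\ n\leq N}R,
\qquad f\longmapsto\big([t^n]f\big)_n,
\]
is a map between projective modules of equal rank. It is injective on the fibre at
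$u_0$, because there every nonzero function has its pole order in $\N$. Shrink $U$ so
that $\rho_{2g-1}$ is injective on all fibres. Then so is every $\rho_N$: all integers
$\geq2g$ lie in $\N$, so a function in the kernel has pole order at most $2g-1$.
Thus all these $\rho_N$ are isomorphisms, and together they give an isomorphism
$A\to\bigoplus_{n\in\N}R$. The preimages $x_n$ of the standard basis vectors satisfy
\eqref{xn} and \eqref{expand}.

If the semigroup at $u$ is $\N$, then $x_n$ has pole order $n$ on $\C_u$, since no
other element of $\N$ occurs as an exponent in $x_n$. So $c_{n,\ell}(u)=0$ for
$\ell>0$. Conversely, if these coefficients vanish, then the semigroup at $u$ contains
$\N$, and the two are equal because both have $g$ gaps.
\end{proof}

The preimage of $\M$ in $U$ is therefore the zero set of the ideal
\[
I:=(c_{n,\ell}\mid n\in\N,\ \ell>0)\subset R .
\]
For $j\geq0$ put $I_j:=I^2+(c_{n,\ell}\mid n\in\N,\ \ell\geq j)$. Since $c_{n,\ell}=0$
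for $\ell=0$ and for $\ell\geq2g$, we have
\begin{equation}\label{chain}
I=I_0=I_1\supset I_2\supset\dots\supset I_{2g}=I^2 .
\end{equation}

\begin{addlem}\label{add}
If $a,b\in\N$ and $\ell>0$ are such that $a+b+\ell\notin\N$, then
\[
c_{a+b,\ell}\equiv c_{a,\ell}+c_{b,\ell}\pmod{I_{\ell+1}} .
\]
\end{addlem}

\begin{proof}
Put $n=a+b$ and write $x_ax_b-x_n=\sum_{j\in\mathbb{Z}}f_j\,t^{n+j}$, so that
\[
f_j=c_{a,j}+c_{b,j}-c_{n,j}+\sum_{p+q=j}c_{a,p}\,c_{b,q}.
\]
Let $j\geq0$. In a nonzero term of the last sum neither index is $0$, so either both
are positive or one of them exceeds $j$. Hence
\begin{equation}\label{fj}
f_j\equiv c_{a,j}+c_{b,j}-c_{n,j}\pmod{I_{j+1}},
\qquad\text{and in particular } f_j\in I_j .
\end{equation}
It remains to show that $f_\ell\in I_{\ell+1}$. By \eqref{expand} we have
$x_ax_b-x_n=\sum_{n+j\in\N}f_j\,x_{n+j}$, where $j=\ell$ does not occur. The
coefficient of $t^{n+\ell}$ in this identity is
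\[
f_\ell=\sum_{j:\ n+j\in\N}f_j\,c_{n+j,\,\ell-j}.
\]
For $j<0$ the second factor lies in $I_{\ell+1}$. For $0\leq j<\ell$ both factors lie
in $I$. For $j>\ell$ the first factor lies in $I_{\ell+1}$. So every term lies in
$I_{\ell+1}$.
\end{proof}

To count the equations which survive these relations, consider for $\ell>0$ the finite
set
\[
\N_\ell:=\{n\in\N\mid n+\ell\notin\N\}.
\]
If $a,b\in\N$ and $a+b\in\N_\ell$, then $a,b\in\N_\ell$. Let $W_\ell$ be the
$\k$-vector space with generators $e_n$, $n\in\N_\ell$, and relations
$e_{a+b}=e_a+e_b$ for all such $a,b$. We set
\[
h(\N):=\sum_{\ell>0}\dim W_\ell .
\]
The dual space $W_\ell^*$ consists of the functions $\gamma\colon\N_\ell\to\k$ which
are additive, in the sense that $\gamma(a+b)=\gamma(a)+\gamma(b)$ whenever
$a+b\in\N_\ell$.

We compare $h(\N)$ with $\mathrm{T}^1$ using only the definition of the latter. Give
$Y_i$ the weight $n_i$, and let $J$ be the kernel of the surjection
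$\k[Y]=\k[Y_1,\dots,Y_r]\to\k[\N]\subset\k[t]$, $Y_i\mapsto t^{n_i}$. As a vector
space, $J$ is spanned by the differences of monomials of equal weight. Then
\[
\mathrm{T}^1=\coker\big(\Der_\k(\k[Y],\k[\N])\longrightarrow\Hom_{\k[Y]}(J,\k[\N])\big),
\]
the map being restriction to $J$. The graded piece $\mathrm{T}^1_\ell$ comes from the
homomorphisms which raise weights by $\ell$, and
$\mathrm{T}^{1,+}=\bigoplus_{\ell>0}\mathrm{T}^1_\ell$.

\begin{lem}\label{count}
We have $h(\N)\leq g-\lambda(\N)+\dim\mathrm{T}^{1,+}$.
\end{lem}

\begin{proof}
By the definition of $\lambda(\N)$, the set $\N_\ell$ contains a positive element for
exactly $g-\lambda(\N)$ values of $\ell>0$. For the other values $W_\ell=0$. So it
suffices to find, for each $\ell>0$, a linear map
$\Phi_\ell\colon W_\ell^*\to\mathrm{T}^1_\ell$ with kernel of dimension at most one.

Extend $\gamma\in W_\ell^*$ by zero to $\N$, and let $\theta_\gamma\colon\k[Y]\to\k[t]$
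be the derivation with $\theta_\gamma(Y_i)=\gamma(n_i)t^{n_i+\ell}$. It sends a monomial
$Y^\alpha$ of weight $n$ to $\sum_i\alpha_i\gamma(n_i)\,t^{n+\ell}$. This equals
$\gamma(n)t^{n+\ell}$ if $n\in\N_\ell$, and it lies in $\k[\N]$ otherwise. Hence
$\theta_\gamma(J)\subset\k[\N]$, and we define $\Phi_\ell(\gamma)$ to be the class of
the homomorphism $\theta_\gamma|_J$.

Suppose that $\Phi_\ell(\gamma)=0$. Then $\theta_\gamma$ agrees on $J$ with a derivation
$\eta\colon\k[Y]\to\k[\N]$ of degree $\ell$, and $\theta_\gamma-\eta$ descends to a
derivation $\k[\N]\to\k[t]$, $t^n\mapsto\delta(n)t^{n+\ell}$. By the Leibniz rule
$\delta$ is additive on all of $\N$. It thus extends to the group $\mathbb{Z}$ generated
by $\N$, so $\delta(n)=\kappa n$ for some $\kappa\in\k$. For $n\in\N_\ell$ the
derivation $\eta$ kills the monomials of weight $n$, as $t^{n+\ell}\notin\k[\N]$.
Therefore $\gamma(n)=\kappa n$ on $\N_\ell$, and $\dim\ker\Phi_\ell\leq1$.
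\end{proof}

\begin{thm}\label{main}
Let $\N$ be a numerical semigroup of genus $g>1$, and let $\k$ be an algebraically
closed field of any characteristic. If $\M$ is nonempty, then each of its irreducible
components $\mathrm{X}$ satisfies
\[
\dim\mathrm{X}\;\geq\;3g-2-h(\N)\;\geq\;2g-2+\lambda(\N)-\dim\mathrm{T}^{1,+}.
\]
\end{thm}

\begin{proof}
Choose $(\C,P)$ on $\mathrm{X}$ and on no other component, and take $U$ and $I$ as
above. By Lemma \ref{add}, the rule $e_n\mapsto c_{n,\ell}$ defines a linear map
$W_\ell\to I_\ell/I_{\ell+1}$, whose image generates this $R$-module. By \eqref{chain},
the module $I/I^2$ is thus generated by $h(\N)$ elements. Since $I$ vanishes at $u_0$,
Nakayama's lemma shows that $h(\N)$ elements generate the ideal $I\LO_{U,u_0}$.

By Krull's height theorem, an irreducible component $Z$ of $V(I)$ through $u_0$ has
dimension at least $3g-2-h(\N)$. By Lemma \ref{basis} its image in $\mathcal{M}_{g,1}$
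lies in $\M$. This image is irreducible and contains $(\C,P)$, so it lies in
$\mathrm{X}$. As $Z\to\mathrm{X}$ has finite fibres, $\dim\mathrm{X}\geq\dim Z$. This
proves the first inequality, and the second is Lemma \ref{count}.
\end{proof}

\section{Comparison of the bounds}\label{comp}

The number $h(\N)$ also accounts for the first inequality in \eqref{known}, which is
\cite[Prop.~2.8]{CFSV}.

\begin{prop}\label{compare}
In any characteristic $h(\N)\leq\ewt(\N)$. In characteristic zero
\[
h(\N)=g-\lambda(\N)+\dim\mathrm{T}^{1,+},
\]
so that the two bounds of Theorem \ref{main} coincide.
\end{prop}

\begin{proof}
The space $W_\ell$ is spanned by those $e_{n_i}$ for which $n_i+\ell$ is a gap, and
there are $\ewt(\N)$ such pairs $(n_i,\ell)$ with $\ell>0$. This gives the first claim.

Next we show that $\Phi_\ell$ is surjective. The monomial curve is smooth away from the
origin, so its conormal sequence splits over $\k[t,t^{-1}]$. Hence a homomorphism
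$\varphi\colon J\to\k[\N]$ of degree $\ell$ extends to a derivation
$\theta\colon\k[Y]\to\k[t,t^{-1}]$, which we may take of degree $\ell$. For
$n\in\N_\ell$ the map $\varphi$ vanishes in weight $n$, so $\theta$ takes the same value
$\gamma(n)t^{n+\ell}$ on all monomials of weight $n$. The function $\gamma$ is additive
and $\theta-\theta_\gamma$ has values in $\k[\N]$, so $\Phi_\ell(\gamma)$ is the class
of $\varphi$.

Taking $\varphi=0$ and $\theta$ induced by $t^{\ell+1}\frac{d}{dt}$, we see that the
function $\gamma(n)=n$ lies in $\ker\Phi_\ell$. In characteristic zero it is nonzero as
soon as $\N_\ell$ contains a positive element. So the estimate in the proof of Lemma
\ref{count} is an equality.
\end{proof}

As an example take $\N=\langle6,7,8\rangle$, of genus $9$, with gaps
$1,2,3,4,5,9,10,11,17$. Table \ref{tab} lists the $\ell$ for which $\N_\ell$ has a
positive element. As $x_0=1$, Lemma \ref{basis} gives $17$ equations, the classical
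weight of $\N$. Of these, $\ewt(\N)=12$ belong to generators. For $\ell=3$ the two
decompositions $14=6+8=7+7$ give the further relation $e_6+e_8=2e_7$, so $h(\N)=11$.
Theorem \ref{main} yields $\dim\mathrm{X}\geq14$, which is the dimension found in
\cite{N16} in characteristic zero.

\begin{table}[htb]
\caption{counting equations for $\langle6,7,8\rangle$}\label{tab}
\begin{center}
\begin{tabular}{clccc}
$\ell$ & $\N_\ell\setminus\{0\}$ & equations & generators & $\dim W_\ell$\\ \hline\hline
1 & 8, 16 & 2 & 1 & 1\\
2 & 7, 8, 15 & 3 & 2 & 2\\
3 & 6, 7, 8, 14 & 4 & 3 & 2\\
4 & 6, 7, 13 & 3 & 2 & 2\\
5 & 6, 12 & 2 & 1 & 1\\
9 & 8 & 1 & 1 & 1\\
10 & 7 & 1 & 1 & 1\\
11 & 6 & 1 & 1 & 1\\ \hline
total & & 17 & 12 & 11
\end{tabular}
\end{center}
\end{table}

\begin{rmk}
In positive characteristic the first bound of Theorem \ref{main} can be strictly better
than the second. For $\N=\langle2,2g+1\rangle$ we always have $h(\N)=g-1$, and the first
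bound is $2g-1$, the dimension of the hyperelliptic locus. In characteristic $2$ the
function $n\mapsto n$ vanishes on every $\N_\ell$, so all $\Phi_\ell$ are isomorphisms.
Then $\dim\mathrm{T}^{1,+}=g-1$ and the second bound is only $g$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bu80} R.-O. Buchweitz, \emph{On deformations of monomial curves}, in:
S\'eminaire sur les Singularit\'es des Surfaces, Lecture Notes in Math. 777, Springer,
1980, 205--220.

\bibitem{CFSV} A. Contiero, A. L. Fontes, J. Stevens and J. Q. Vargas, \emph{On
nonnegatively graded Weierstrass points}, Ark. Mat. 62 (2024), 387--412. Statements are
quoted from arXiv:2111.07721.

\bibitem{CFV} A. Contiero, A. L. Fontes and J. Q. Vargas, \emph{On the dimension of the
stratum of the moduli of pointed curves by Weierstrass gaps}, arXiv:1811.12894.

\bibitem{Del73} P. Deligne, \emph{Intersections sur les surfaces r\'eguli\`eres}, in:
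SGA 7 II, Lecture Notes in Math. 340, Springer, 1973, 1--38.

\bibitem{DM69} P. Deligne and D. Mumford, \emph{The irreducibility of the space of
curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{EH87} D. Eisenbud and J. Harris, \emph{Existence, decomposition, and limits of
certain Weierstrass points}, Invent. Math. 87 (1987), 495--515.

\bibitem{Gr82} G.-M. Greuel, \emph{On deformation of curves and a formula of Deligne},
in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982,
141--168.

\bibitem{Ha77} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52,
Springer, 1977.

\bibitem{LSX} J.-M. Liou, A. Schwarz and R. Xu, \emph{Weierstrass cycles and
tautological rings in various moduli spaces of algebraic curves}, arXiv:1308.6374.

\bibitem{MP99} J. M. Mu\~noz Porras and F. J. Plaza Mart\'in, \emph{Equations of the
moduli of pointed curves in the infinite Grassmannian}, arXiv:alg-geom/9711022.

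\bibitem{N16} N. Pflueger, \emph{On nonprimitive Weierstrass points}, Algebra Number
Theory 12 (2018), 1923--1947.

\bibitem{Pi74} H. Pinkham, \emph{Deformations of algebraic varieties with
$\mathbb{G}_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Po17} A. Polishchuk, \emph{Moduli of curves, Gr\"obner bases, and the Krichever
map}, arXiv:1509.07241.

\bibitem{RV77} D. S. Rim and M. A. Vitulli, \emph{Weierstrass points and monomial
curves}, J. Algebra 48 (1977), 454--476.

\bibitem{SW85} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type},
Publ. Math. IH\'ES 61 (1985), 5--65.

\end{thebibliography}

\end{document}
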